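\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stationary states of aggregation-diffusion equations\\ with Riesz potentials: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang, Mainini, V\'azquez and Volzone on existence and uniqueness of stationary states for porous medium diffusion with Riesz attraction of order $s$. Symmetry follows from a balance of forces between chords of the level sets, and uniqueness from a tangent plane inequality. The argument also removes the upper bound on the diffusion exponent from the original statement. In addition, we shorten the identification of the limit as $s\to0$.
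\end{abstract}

\section{Introduction}
Let $d\ge1$, $m>2$, $\beta\ge0$, $\chi>0$ and $0<s<d/2$. This paper concerns the equation
\begin{equation}\label{pde}
\partial_t\rho=\Delta\rho^m+\beta\Delta\rho^2-\chi\nabla\cdot(\rho\nabla(K_s\ast\rho))\qquad\mbox{in }\R^d,
\end{equation}
with the Riesz kernel
\begin{equation}\label{cds}
K_s(x)=c_{d,s}|x|^{2s-d},\qquad c_{d,s}=\frac{\Gamma(d/2-s)}{4^s\pi^{d/2}\,\Gamma(s)},
\end{equation}
whose Fourier transform is $|\xi|^{-2s}$. The free energy and its first variation are
\begin{align}
\F_s[\rho]&=\int_{\R^d}\Big(\frac{\rho^m}{m-1}+\beta\rho^2\Big)dx-\frac\chi2\int_{\R^d}\rho\,K_s\ast\rho\,dx,\nonumber\\
\psi&=\frac m{m-1}\rho^{m-1}+2\beta\rho-\chi K_s\ast\rho,\label{psi}
\end{align}
so that \eqref{pde} reads $\partial_t\rho=\nabla\cdot(\rho\nabla\psi)$. We denote by $\mathcal X_M$ the set of nonnegative functions in $L^1(\R^d)\cap L^m(\R^d)$ with integral $M$, and by $\mathcal Y_M$ the subset of those with center of mass $0$. ``Radially decreasing'' is meant in the weak sense. The following notion is that of Huang, Mainini, V\'azquez and Volzone \cite{HMVV}.

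\begin{definition}\label{def}
A nonnegative $\rho\in W^{1,1}(\R^d)\cap L^\infty(\R^d)\cap C(\R^d)$ is a stationary state of \eqref{pde} if $\psi\in W^{1,\infty}(\Omega)$, where $\Omega=\{\rho>0\}$, and $\nabla\cdot(\rho\nabla\psi)=0$ in the sense of distributions on $\R^d$.
\end{definition}

Our main purpose is a simple proof of \cite[Theorem 1.1]{HMVV}, in the following stronger form.

\begin{thm}\label{main}
For every $M>0$, equation \eqref{pde} has exactly one stationary state $\rho_s$ with mass $M$ and center of mass $0$, and all stationary states of mass $M$ are translates of it. The function $\rho_s$ is radially decreasing, has compact support, is H\"older continuous on $\R^d$ (Lipschitz if $\beta>0$), and is $C^\infty$ in the interior of its support. It is the only minimizer of $\F_s$ over $\mathcal Y_M$.
\end{thm}

When $\beta=0$ and $s<1/2$, the result in \cite{HMVV} requires $m<\frac{2-2s}{1-2s}$, and the remaining range is left open in \cite[Remark 2.12]{HMVV}. No such condition is needed here.

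The two hard parts of the theorem are the symmetry of an arbitrary stationary state and the uniqueness of symmetric ones. In \cite{HMVV}, symmetry is obtained by adapting the method of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, extended to more singular kernels in \cite{CHMV}. There one deforms $\rho$ by a continuous Steiner symmetrization \cite{Br}, slowed down at small heights, and shows that the energy both decreases linearly and varies at most quadratically. This needs a Lipschitz bound on $\rho^{m-1}$, which is the source of the restriction on $m$.

We use neither a deformation nor any regularity beyond Definition \ref{def}. We cut the level sets of $\rho$ into parallel chords. Stationarity says that the total force on each chord, in its own direction, is zero. The force between two chords is antisymmetric and pulls their midpoints together. One application of Fubini's theorem then shows that all midpoints lie on a hyperplane. The decomposition into chords and the sign of their interaction also underlie \cite{CHVY}, and our identity may be seen as an infinitesimal form of that method. Comparing the potential at the two ends of a chord goes back to Lichtenstein's work on rotating fluids \cite{Li}. What we add is that Banach's indicatrix formula makes the sum over all pairs of chords absolutely convergent, so that this identity is the whole proof.

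Radial uniqueness is taken in \cite{HMVV} from Delgadino, Yan and Yao \cite{DYY}. They join two densities by interpolating their height functions, prove that the energy is convex along this curve, and establish enough regularity of the curve to use the stationarity of its endpoints. We borrow their height function, and Lemma \ref{concave} below expresses their convexity property for the Riesz kernel. Homogeneity gives it a proof of a few lines in every dimension, and we replace the curve by a pointwise tangent plane inequality. The plan of showing directly that a radial stationary state minimizes the energy appears in \cite{CCH}, where it is carried out for $\beta=0$ and $s\le1$ by optimal transport and hypergeometric functions; see \cite{CGHMV} for a different method. Quantitative energy gaps have recently been deduced from the results of \cite{DYY} by Deng \cite{De}.

For existence we use Helly's theorem instead of concentration compactness, following Lieb \cite{Lieb}. This route, and a bootstrap for boundedness, are also taken by Bozzola and Mainini \cite{BM} for a related model.

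\medskip
We also give a short proof of \cite[Theorem 1.2]{HMVV}, which describes $\rho_s$ for small $s$ in terms of
\[
\F_0[\rho]=\int_{\R^d}\Big(\frac{\rho^m}{m-1}-\gamma\rho^2\Big)dx,\qquad\gamma:=\frac\chi2-\beta .
\]

\begin{thm}\label{limit}
Fix $M>0$. If $\gamma>0$, let $t_0=\gamma^{1/(m-2)}$ and $\rho_0=t_0\one_{B_{R_0}}$, where $t_0|B_{R_0}|=M$. Then $\rho_0$ is the only radially decreasing minimizer of $\F_0$ over $\mathcal Y_M$, and $\rho_s\to\rho_0$ in $L^q(\R^d)$ as $s\downarrow0$, for every $1\le q<\infty$. If $\gamma\le0$, then $\|\rho_s\|_\infty\to0$ and $\F_s[\rho_s]\to0$ as $s\downarrow0$.
\end{thm}

\subsection*{Plan of the paper}
Theorem \ref{main} is proved in Section \ref{stationary}; the main steps are Propositions \ref{symmetry} and \ref{gap}. Section \ref{asymptotic} contains the proof of Theorem \ref{limit}, and Section \ref{comments} comments on the scope of the method. The regularity of the minimizer is checked in the Appendix.

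\section{Stationary states and energy minimizers}\label{stationary}

We set
\[
p=d-2s,\qquad K=\chi K_s=c_s|x|^{-p},\qquad\kappa_s=\int_{B_1}K\,dx,\qquad f(t)=\frac m{m-1}t^{m-1}+2\beta t,
\]
where $c_s=\chi c_{d,s}$ and $B_r=\{|x|<r\}$. On $[0,\infty)$ the function $f$ is $C^1$, increasing and strictly convex. We write $u=K\ast\rho$, so that $\psi=f(\rho)-u$, and
\[
\F_s[\rho]=\mathcal H[\rho]-\tfrac12\D[\rho,\rho],\qquad\mathcal H[\rho]=\int_{\R^d}\int_0^{\rho(x)}f(t)\,dt\,dx,\qquad\D[\rho,\eta]=\int_{\R^d}\eta\,K\ast\rho\,dx.
\]
Since $\|K\one_{B_r}\|_1=\kappa_sr^{2s}$, for $\rho,\eta\ge0$ and every $r>0$ we have
\begin{align}
K\ast\rho&\le(K\one_{B_r})\ast\rho+c_sr^{-p}\|\rho\|_1,\label{split}\\
\D[\rho,\eta]&\le\kappa_sr^{2s}\|\rho\|_2\|\eta\|_2+c_sr^{-p}\|\rho\|_1\|\eta\|_1.\label{splitD}
\end{align}

Apart from basic real analysis, we use three classical facts.
\begin{itemize}
\item[(R)] \emph{Riesz rearrangement} \cite[Theorems 3.7 and 3.9]{LL}. If $\rho\in\mathcal X_M$ and $\rho^*$ is its symmetric decreasing rearrangement, then $\D[\rho,\rho]\le\D[\rho^*,\rho^*]$, with equality only if $\rho$ is a translate of $\rho^*$.
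\item[(B)] \emph{Banach's indicatrix formula} \cite{Ba}. For continuous $v\in W^{1,1}(\R)$, one has $\int_\R\#\{v=t\}\,dt=\int_\R|v'|$.
\item[(C)] \emph{Composition} \cite[Theorem 2.87]{BCD}. If $\Theta\in C^\infty(\R)$, $\Theta(0)=0$, $r>0$ and $v\in H^r(\R^d)\cap L^\infty(\R^d)$, then $\Theta(v)\in H^r(\R^d)$.
\end{itemize}

We first rewrite stationarity, by the cutoff argument of \cite[Proposition 2.4]{HMVV}.

\begin{lem}\label{constant}
If $\rho$ is a stationary state, then $u$ is bounded and continuous, and $f(\rho)-u$ is constant on each connected component of $\Omega$.
\end{lem}
\begin{proof}
We have $K\in L^1+L^\infty$ and $\rho\in W^{1,1}\cap L^\infty$. Hence $u$ is bounded and continuous, and $\nabla u=K\ast\nabla\rho\in L^1+L^\infty$. So $\psi$ is bounded, continuous and in $W^{1,1}_{loc}(\R^d)$. The divergence free field $\rho\nabla\psi$ lies in $L^1\cap L^\infty$, and may therefore be tested against compactly supported $W^{1,1}$ functions. Take $\zeta(x/n)\psi(x)$, with $\zeta\in C_c^\infty(\R^d)$ and $\zeta(0)=1$. This gives
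\[
\int_{\R^d}\zeta(x/n)\,\rho|\nabla\psi|^2dx=-\frac1n\int_{\R^d}\psi\,\rho\nabla\psi\cdot(\nabla\zeta)(x/n)\,dx=O(1/n).
\]
Letting $n\to\infty$, we find $\nabla\psi=0$ a.e.\ in $\Omega$.
\end{proof}

The next two lemmas produce one stationary state.

\begin{lem}\label{existence}
The functional $\F_s$ has a radially decreasing, compactly supported minimizer $\rho_s$ over $\mathcal X_M$. For some constant $\mathcal C_s>0$,
\begin{equation}\label{EL}
f(\rho_s)=(K\ast\rho_s-\mathcal C_s)_+\qquad\mbox{a.e. in }\R^d.
\end{equation}
\end{lem}
\begin{proof}
Let $E$ be the infimum of $\F_s$ over densities of mass at most $M$. For such densities, \eqref{splitD} and the inequality $\kappa_st^2\le t^m/(m-1)+Ct$ give $\F_s[\rho]\ge\frac1{2(m-1)}\|\rho\|_m^m-C$. If $\rho\ne0$ and $\lambda>0$ is small, then $\F_s[\lambda^d\rho(\lambda\,\cdot)]=O(\lambda^d)-\frac12\lambda^p\D[\rho,\rho]<0$. Thus $-\infty<E<0$.

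By (R) there is a radially decreasing minimizing sequence $(\rho_n)$. It is bounded in $L^1\cap L^m$, so monotonicity gives $\rho_n\le C\min\{|x|^{-d},|x|^{-d/m}\}\in L^2(\R^d)$. By Helly's selection theorem and dominated convergence, a subsequence converges a.e.\ and in $L^2$ to a radially decreasing $\rho$. Apply \eqref{splitD} to $|\rho_n-\rho|$ and $\rho_n+\rho$, and let $n\to\infty$ and then $r\to\infty$: this shows $\D[\rho_n,\rho_n]\to\D[\rho,\rho]$. By Fatou's lemma, $\rho$ attains $E$. Its mass is $M$, since otherwise $\rho(\cdot/\lambda)$ would be admissible for some $\lambda>1$, with
\[
\F_s[\rho(\cdot/\lambda)]=\lambda^d\big(\mathcal H[\rho]-\tfrac12\lambda^{2s}\D[\rho,\rho]\big)\le\lambda^dE<E.
\]

For $\eta\in\mathcal X_M$, differentiating $\F_s[\rho+t(\eta-\rho)]$ at $t=0^+$ gives $\int\psi\eta\ge\int\psi\rho=:-M\mathcal C_s$. Hence $\psi\ge-\mathcal C_s$ a.e., with equality a.e.\ in $\{\rho>0\}$. This is \eqref{EL}. For large $|x|$ we have $u\ge c|x|^{-p}$ with $c>0$, while $f(\rho)=O(|x|^{-d})$; so \eqref{EL} forces $\mathcal C_s>0$. Finally, $\rho$ vanishes at infinity, and so does $u$, because $r$ is arbitrary in \eqref{split}. Therefore the support is compact.
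\end{proof}

\begin{lem}\label{regularity}
The minimizer $\rho_s$ of Lemma \ref{existence} is H\"older continuous on $\R^d$, Lipschitz if $\beta>0$, and $C^\infty$ in the ball $\{\rho_s>0\}$. It is a stationary state.
\end{lem}

This is a bootstrap from \eqref{EL}, written out in the Appendix. We come to the first main step.

\begin{prop}\label{symmetry}
Every stationary state $\rho\neq0$ is radially decreasing up to a translation.
\end{prop}
\begin{proof}
\emph{Chords.} Write $x=(x_1,x')$; the variable $x'$ is absent if $d=1$. Discarding a null set of $x'$, we may assume $\rho(\cdot,x')\in W^{1,1}(\R)$. For $t>0$, the components of $\{x_1:\rho(x_1,x')>t\}$ are then bounded open intervals. We call them the \emph{chords} at height $t$ on the line $x'$. A chord $S$ has a midpoint $z_S\in\R$, a half-length $\ell_S>0$ and endpoints $S^\pm=(z_S\pm\ell_S,x')$. Let $\nu$ be the measure on the set of all chords obtained by counting those with given $(x',t)$ and integrating in $dx'\,dt$.\footnote{Label each chord by the first rational it contains, in a fixed enumeration. The endpoints of the component containing a given rational are semicontinuous in $(x',t)$. So the chords form a measurable subset of $\R^{d-1}\times(0,\infty)\times\mathbb Q$, on which $z_S$ and $\ell_S$ are measurable, and $\nu$ is the restriction of the product of Lebesgue and counting measure.} Distinct chords with the same $(x',t)$ have distinct left endpoints, where $\rho=t$. By (B), $\nu$ is therefore \emph{finite}, with total mass at most $\|\partial_1\rho\|_1$.

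Define the force exerted on the chord $S$ by the chord $T$ as
\[
F(S,T)=\int_TK(S^+-y)\,dy_1-\int_TK(S^--y)\,dy_1 .
\]
The layer cake formula gives $u(x)=\int\big(\int_TK(x-y)\,dy_1\big)d\nu(T)$ for every $x$. The closure of $S$ lies in one component of $\Omega$, and $\rho(S^+)=\rho(S^-)$. So Lemma \ref{constant} yields, for every $S$,
\begin{equation}\label{balance}
\int F(S,T)\,d\nu(T)=u(S^+)-u(S^-)=0,\qquad\int|F(S,T)|\,d\nu(T)\le2\|u\|_\infty .
\end{equation}
In particular $F\in L^1(\nu\otimes\nu)$.

\emph{Two chords.} Let $S,T$ lie on the lines $x',y'$, and put $k(r)=K(r,x'-y')$ and $\delta=z_T-z_S$. The function $k$ is even and strictly decreasing in $|r|$. It is locally integrable if $d=1$ or $x'\ne y'$, hence for almost every pair of chords. A change of variables gives
\[
F(S,T)=\int_{\ell_S-\ell_T}^{\ell_S+\ell_T}\big[k(r-\delta)-k(r+\delta)\big]dr=\int_{|\ell_S-\ell_T|}^{\ell_S+\ell_T}\big[k(r-\delta)-k(r+\delta)\big]dr,
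\]
where the second equality holds because the integrand is odd in $r$. The last expression shows that $F(T,S)=-F(S,T)$, and that $F(S,T)$ has the strict sign of $z_T-z_S$.

\emph{Summation.} By antisymmetry, Fubini's theorem and \eqref{balance},
\[
\iint(\arctan z_T-\arctan z_S)\,F(S,T)\,d\nu(T)\,d\nu(S)=-2\int\arctan z_S\int F(S,T)\,d\nu(T)\,d\nu(S)=0.
\]
The integrand on the left is positive wherever $z_S\ne z_T$. Hence almost all chords have the same midpoint $z$. So for a.e.\ $(x',t)$ the set $\{x_1:\rho(x_1,x')>t\}$ is empty or an interval centered at $z$. By continuity, $\rho(\cdot,x')$ is a nonincreasing function of $|x_1-z|$ for every $x'$.

The same holds in every direction $e$, with some hyperplane of symmetry $\{x\cdot e=z(e)\}$. Translate so that $z(e_1)=\dots=z(e_d)=0$; then $\rho$ is even. It is thus also symmetric about $\{x\cdot e=-z(e)\}$, and hence invariant under translation by $4z(e)e$. As $\rho$ is integrable and nonzero, $z(e)=0$ for every $e$. Therefore $\rho$ is radially decreasing.
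\end{proof}

To compare radial densities we cut them into balls. For $a>0$, let $B(a)$ be the open ball centered at $0$ of volume $1/a$, and let $\mu_a=a\one_{B(a)}$ be the uniform probability density on it.

\begin{lem}\label{concave}
The function $I(a,b)=\D[\mu_a,\mu_b]$ is symmetric, $C^1$, nondecreasing in each variable and concave on $(0,\infty)^2$.
\end{lem}
\begin{proof}
Let $\mu=|B_1|^{-1}\one_{B_1}$ and $U=K\ast\mu$. This is a continuous radial function, which we identify with its profile. For $r>0$, $r\ne1$, put $w=r+1/r$, so that $|re_1-\omega|^2=r(w-2\omega_1)$ when $|\omega|=1$. The divergence theorem gives
\[
-r^{p+1}U'(r)=\frac{c_s}{|B_1|}\,r^{1+p/2}\int_{\{|\omega|=1,\ \omega_1>0\}}\omega_1\Big[(w-2\omega_1)^{-p/2}-(w+2\omega_1)^{-p/2}\Big]d\omega,
\]
where $d\omega$ is counting measure if $d=1$. The bracket is positive, so $U$ is decreasing. The bracket also decreases in $w$, by convexity of $w^{-p/2}$, and $w$ decreases in $r\in(0,1)$. So $-r^{p+1}U'(r)$ increases on $(0,1)$. This says that $V(z):=U(z^{-1/p})$ is concave on $[1,\infty)$, since $pV'(z)=-r^{p+1}U'(r)$ at $r=z^{-1/p}$.

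Now consider the symmetric, $1$-homogeneous function
\[
G(X,Y)=\iint K(X^{-1/p}x-Y^{-1/p}y)\,\mu(x)\mu(y)\,dx\,dy=Yg(X/Y),\qquad X,Y>0,
\]
where $g(X)=G(X,1)=\int V(X|x|^{-p})\mu(x)\,dx$. Being the mean of $U$ over the ball of radius $X^{-1/p}$, the function $g$ is $C^1$ and nondecreasing. It is concave on $[1,\infty)$ because $V$ is. Recall that if $g$ is concave on an interval, then $Yg(X/Y)$ is concave on the cone where $X/Y$ lies in that interval. Thus $G$ is concave on $\{X\ge Y\}$, and by symmetry on $\{X\le Y\}$. So $g$ is concave on $(0,1]$ as well and, being $C^1$, on all of $(0,\infty)$. Hence $G$ is $C^1$, concave and nondecreasing in each variable. Finally,
\[
I(a,b)=|B_1|^{p/d}\,G(a^{p/d},b^{p/d}),\qquad0<p/d<1,
\]
so $I$ has the same properties.
\end{proof}

We recall the height function of \cite{DYY}. Let $\rho\in\mathcal X_M$ be radially decreasing, and let $\sigma(t)=\int_0^t|\{\rho>r\}|\,dr$ be the mass below height $t$. This is an increasing, locally bi-Lipschitz map of $(0,\|\rho\|_\infty)$ onto $(0,M)$. Its inverse $h$ is the \emph{height function} of $\rho$. Put $a(\sigma)=1/|\{\rho>h(\sigma)\}|$. The layer cake formula and the substitution $d\sigma=|\{\rho>t\}|\,dt$ give
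\begin{gather}
h(\sigma)=\int_0^\sigma a(\tau)\,d\tau,\qquad\rho=\int_0^M\mu_{a(\sigma)}\,d\sigma\ \mbox{ a.e.},\qquad\int_0^Mh\,d\sigma=\frac12\|\rho\|_2^2,\label{layers}\\
\F_s[\rho]=\int_0^Mf(h)\,d\sigma-\frac12\int_0^M\!\!\int_0^MI(a(\sigma),a(\tau))\,d\tau\,d\sigma.\label{energy}
\end{gather}
The second main step is the following inequality.

\begin{prop}\label{gap}
Let $\rho,\tilde\rho\in\mathcal X_M$ be radially decreasing, with height functions $h,\tilde h$. If $\rho$ is a stationary state, then
\begin{equation}\label{bregman}
\F_s[\tilde\rho]-\F_s[\rho]\ge\int_0^M\big[f(\tilde h)-f(h)-f'(h)(\tilde h-h)\big]\,d\sigma.
\end{equation}
In particular, $\F_s[\tilde\rho]>\F_s[\rho]$ unless $\tilde\rho=\rho$.
\end{prop}
\begin{proof}
For any continuous radial function $v$,
\[
\frac d{db}\int_{\R^d}v\,\mu_b\,dx=\int_{B(b)}\big(v-v|_{\partial B(b)}\big)\,dx.
\]
Take $v=K\ast\mu_{a(\tau)}$ and $b=a(\sigma)$, and integrate in $\tau$. By \eqref{layers}, these functions $v$ integrate to $u$ at every point. The ball $B(b)$ is $\{\rho>h(\sigma)\}$, we have $\rho=h(\sigma)>0$ on its boundary, and $f(\rho)-u$ is constant on its closure by Lemma \ref{constant}. Therefore
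\[
\int_0^M\partial_1I(a(\sigma),a(\tau))\,d\tau=\int_{\R^d}\big(f(\rho)-f(h(\sigma))\big)_+dx=\int_\sigma^Mf'(h(\tau))\,d\tau,
\]
the last two terms both being equal to $\int_{h(\sigma)}^\infty f'(t)|\{\rho>t\}|\,dt$. Multiply by $\tilde a(\sigma)$ and integrate. As $\partial_1I\ge0$, Tonelli's theorem gives
\begin{equation}\label{first}
\int_0^M\!\!\int_0^M\partial_1I(a(\sigma),a(\tau))\,\tilde a(\sigma)\,d\tau\,d\sigma=\int_0^Mf'(h)\,\tilde h\,d\tau .
\end{equation}
This is finite, because $h$ is bounded and $\tilde h$ is integrable. The same identity holds with $a,h$ in place of $\tilde a,\tilde h$. By Lemma \ref{concave},
\[
\begin{aligned}
I(\tilde a(\sigma),\tilde a(\tau))-I(a(\sigma),a(\tau))&\le\partial_1I(a(\sigma),a(\tau))\,\big(\tilde a(\sigma)-a(\sigma)\big)\\
&\quad+\partial_1I(a(\tau),a(\sigma))\,\big(\tilde a(\tau)-a(\tau)\big).
\end{aligned}
\]
By \eqref{first}, the right hand side integrates to $2\int_0^Mf'(h)(\tilde h-h)$, and \eqref{bregman} follows from \eqref{energy}. Since $f$ is strictly convex, the integral in \eqref{bregman} is positive unless $\tilde h=h$, in which case $\tilde\rho=\rho$ by \eqref{layers}.
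\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemmas \ref{existence} and \ref{regularity}, $\rho_s$ is a stationary state with the stated properties. It lies in $\mathcal Y_M$ and minimizes $\F_s$ over the larger set $\mathcal X_M$.

Let $\rho$ be any stationary state of mass $M$. By Proposition \ref{symmetry}, it is radially decreasing after a translation. Since $\F_s[\rho_s]\le\F_s[\rho]$, Proposition \ref{gap} then gives $\rho=\rho_s$.

Let $\eta$ be any minimizer over $\mathcal Y_M$. By (R), $\F_s[\rho_s]\le\F_s[\eta^*]\le\F_s[\eta]=\F_s[\rho_s]$. So $\eta^*=\rho_s$ by Proposition \ref{gap}, and $\eta$ is a translate of $\rho_s$ by the equality case of (R). To conclude, note that the only translate of $\rho_s$ with center of mass $0$ is $\rho_s$ itself.
\end{proof}

\section{The limit of stationary states as $s\to0$}\label{asymptotic}

The uniform bound below is obtained as in \cite[Section 3]{HMVV}. After that no compactness argument is needed, because the excess of $\F_0$ controls the distance from $\rho_0$.

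\begin{proof}[\bf Proof of Theorem \ref{limit}]
By \eqref{cds}, $c_s\to0$ and $\kappa_s=c_s|\partial B_1|/(2s)\to\chi$ as $s\downarrow0$. Let $L_s=\|\rho_s\|_\infty$. From \eqref{EL} and \eqref{split},
\[
\frac m{m-1}L_s^{m-1}\le(\kappa_s-2\beta)L_s+c_sM.
\]
As $m>2$, it follows that $L_s$ is bounded for small $s$, and that $L_s\to0$ if $\gamma\le0$. In that case also $|\F_s[\rho_s]|\le M(f(L_s)+\kappa_sL_s+c_sM)\to0$.

Now let $\gamma>0$. The strictly convex function
\[
Q(t)=\frac{t^{m-1}-t_0^{m-1}}{m-1}-\gamma(t-t_0),\qquad t\ge0,
\]
satisfies $Q(t_0)=Q'(t_0)=0$ and $Q''(t_0)>0$. For $\rho\in\mathcal X_M$,
\[
\F_0[\rho]-\F_0[\rho_0]=\int_{\R^d}\rho\,Q(\rho)\,dx\ge0,
\]
with equality exactly when $\rho\in\{0,t_0\}$ a.e. So $\rho_0$ is the only radially decreasing minimizer.

For $|x|<R_0$ we have $K\ast\rho_0(x)\ge t_0\kappa_s(R_0-|x|)^{2s}\to\chi t_0$. Using in turn \eqref{splitD} with $r=1$, the minimality of $\rho_s$, and Fatou's lemma, we obtain
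\[
\F_0[\rho_s]\le\F_s[\rho_s]+o(1)\le\F_s[\rho_0]+o(1)\le\F_0[\rho_0]+o(1).
\]
Hence $\int\rho_sQ(\rho_s)\to0$. On bounded subsets of $[0,\infty)$ we have $|t-t_0\one_{\{t>t_0/2\}}|\le Ct\sqrt{Q(t)}$. So, by the Cauchy--Schwarz inequality, the set $A_s=\{\rho_s>t_0/2\}$ satisfies
\[
\|\rho_s-t_0\one_{A_s}\|_1\le C\Big(M\int_{\R^d}\rho_sQ(\rho_s)\,dx\Big)^{1/2}\to0.
\]
In particular $t_0|A_s|\to M$. Since $A_s$ is a ball centered at $0$, we get $\rho_s\to\rho_0$ in $L^1$. The bound on $L_s$ extends the convergence to every $L^q$ with $q<\infty$.
\end{proof}

\section{Comments}\label{comments}
\noindent$\bullet$ In Proposition \ref{symmetry} the equation enters only through the equality $u(S^+)=u(S^-)$. This is why neither the size of $m$ nor the geometry of the support plays a role. Conditions of this type are combined with continuous Steiner symmetrization in \cite{GPSY}, for active scalar equations.

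\medskip
\noindent$\bullet$ The proof of Lemma \ref{concave} depends on the homogeneity of $K_s$. It does not recover the theorem of \cite{DYY} for general attractive kernels.

\medskip
\noindent$\bullet$ We have treated the two theorems of \cite{HMVV} on stationary states. Its results on the evolution problem (Theorems 1.3 and 1.4 there) are not addressed.

\section*{Appendix}
\begin{proof}[\bf Proof of Lemma \ref{regularity}]
Write $\rho=\rho_s$.

\emph{Boundedness.} By \eqref{EL} and \eqref{split}, $\rho^{m-1}\le(K\one_{B_1})\ast\rho+c_sM$. As $\rho$ has compact support, $\rho\in L^q$ implies $\rho\in L^{(m-1)q}$. So $\rho\in L^q$ for every $q<\infty$. Since $K\one_{B_1}\in L^r$ for some $r>1$, the same bound and H\"older's inequality give $\rho\in L^\infty$.

\emph{Continuity.} For $\eps>0$, the kernel $K^\eps=\min\{K,c_s\eps^{-p}\}$ has Lipschitz constant $pc_s\eps^{-p-1}$, and $\|K-K^\eps\|_1\le\kappa_s\eps^{2s}$. Convexity and $f(0)=0$ give $f(|t-t'|)\le|f(t)-f(t')|$. So by \eqref{EL}, for $z\ne0$ the number $\omega=\|\rho(\cdot+z)-\rho\|_\infty\le\|\rho\|_\infty$ satisfies
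\[
f(\omega)\le\|u(\cdot+z)-u\|_\infty\le\kappa_s\eps^{2s}\omega+pc_sM\eps^{-p-1}|z|.
\]
The choice $\eps=|z|^{1/(d+1)}$ gives $\omega^{m-1}\le C|z|^{2s/(d+1)}$. If $\beta>0$, the choice $\kappa_s\eps^{2s}=\beta$ gives $\omega\le C|z|$. For the continuous representative, \eqref{EL} holds everywhere and $\{\rho>0\}$ is a ball $B_R$.

\emph{Smoothness.} Suppose $\rho\in H^r_{loc}(B_R)$ for some $r\ge0$; this holds for $r=0$. Let $R'<R$, and let $\zeta\in C_c^\infty(B_R)$ equal $1$ on $B_{R'}$. Then $K\ast((1-\zeta)\rho)$ is smooth in $B_{R'}$. The Fourier transform of $K\ast(\zeta\rho)$ is $\chi|\xi|^{-2s}\widehat{\zeta\rho}$. Its part in $\{|\xi|\le1\}$ is integrable and contributes a smooth function, and the rest contributes an element of $H^{r+2s}(\R^d)$. As $R'$ is arbitrary, $u\in H^{r+2s}_{loc}(B_R)$.

On $\overline{B_{R'}}$, the values of $u-\mathcal C_s$ lie in a compact subset of $(0,\infty)$. Since $f^{-1}$ is smooth on $(0,\infty)$, there is $\Theta\in C^\infty(\R)$ with $\Theta(0)=0$ that agrees with $f^{-1}$ on that set. By (C), the function $\Theta(\zeta(u-\mathcal C_s))$ lies in $H^{r+2s}(\R^d)$, and it equals $\rho$ in $B_{R'}$. Thus $\rho\in H^{r+2s}_{loc}(B_R)$. Iteration and the Sobolev embedding give $\rho\in C^\infty(B_R)$.

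\emph{Stationarity.} By monotonicity, $\int_{B_R}|\nabla\rho|\le|\partial B_R|\,\rho(0)<\infty$. So the Lipschitz functions $(\rho-\eps)_+$ converge in $W^{1,1}(\R^d)$ as $\eps\downarrow0$, and $\rho\in W^{1,1}(\R^d)$. Finally, $\psi=-\mathcal C_s$ in $\Omega=B_R$ by \eqref{EL}, so Definition \ref{def} is satisfied.
\end{proof}

\end{document}
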